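# Optimal Relaying of Random Codes in Discrete Memoryless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider discrete memoryless networks in which transmitters reach a destination through relays with finite-rate links, and in which the received signals are independent given the inputs. The transmitters use random codebooks, while the relays know these codebooks and may process their observations in any way. We ask whether such knowledge can help a relay that cannot decode. Wu and Xie raised this question in 2009 and answered it for lossless compression. We show that the answer is negative for all relay mappings and any number of relays, and we obtain matching bounds in three settings. For a single i.i.d. codebook, the optimal rate is attained when the relays that can decode do so and the others compress. For a superposition code whose cloud centers the relays can decode, partial decoding followed by compression is optimal. For several transmitters whose rates all exceed the information available at any one relay, the optimal region is that of relays with no codebook knowledge.

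## 1 Introduction

The two classical relaying strategies of Cover and El Gamal [1] treat the transmitter's codebook in opposite ways. A decode-and-forward relay relies on it completely. A compress-and-forward relay ignores it and quantizes its observation as if it came from a memoryless source. Many other operations are conceivable for a relay that knows the codebook but cannot decode: it could forward a list of likely messages, forward soft estimates, or shape its quantization cells around the codewords. For codes that do not achieve capacity, strategies of this kind have been developed in [3].

Our goal is to determine whether any such operation helps with random codes. Wu and Xie [2] asked whether a compress-and-forward relay can benefit from knowing the specific codebook. They proved that it cannot if the observation is to be compressed losslessly. To our knowledge the general question has remained open.

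The optimal rates are known when the relays are *denied* the codebook. This oblivious model was introduced in [4] and developed in [5]. Its capacity region for conditionally independent observations was found in [6], using the solution of the CEO problem under logarithmic loss [7]. These converses rest on the fact that a codeword from an unknown codebook is memoryless, so they do not apply to a relay that knows the codebook. The upper bounds in [8, 9, 10] allow arbitrary codes and relays, but in general they do not meet the achievable rates. For single-hop networks with random codes, it is known that an optimal *receiver* decodes some of the messages and treats the rest as noise [11, 12, 13]. We prove the corresponding statement for *relays*, in three settings.

In the first setting one transmitter uses an i.i.d. codebook. We find the optimal rate for any number of relays, with no restriction on their strengths. For one relay it is the larger of the decode-and-forward and compress-and-forward rates. In the second setting the transmitter uses a two-layer superposition code whose first layer the relays can decode, and we find the optimal rate pairs. In the third setting there are several transmitters and relays that are too weak to decode, and we show that the region of [6] cannot be enlarged by revealing the codebooks.

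The main difficulty is that the relay mappings are chosen after the codebook, and there are far more mappings than codebooks. The soft covering lemma [14] shows that each relay's observation looks memoryless. It says nothing about the joint law of the forwarded indices, which must be far from memoryless if the destination is to decode. We show instead that, as far as mutual information is concerned, every relay mapping has a description that is exponentially shorter than the list of codewords. The description is obtained by sampling, in the spirit of Maurey's empirical method [15]. Doubly exponential concentration then allows a union bound over all descriptions, as it does over messages and erasure patterns in [16].

Section 2 gives the model, and Section 3 states the problem and the comparison theorem on which the converse rests. Section 4 constructs the short descriptions. The optimal rates are derived in Section 5 and evaluated for a binary channel in Section 6. Section 7 concludes, and the longer proofs are collected in the appendices.

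## 2 System Model

There are transmitters $\mathcal K=\{1,\dots,K\}$, relays $\mathcal L=\{1,\dots,L\}$ and one destination. All alphabets are finite and logarithms are to base two. With $X=(X_1,\dots,X_K)$, the channel is memoryless with law

$$p(y_0,\dots,y_L|x)=\prod_{l=0}^{L}W_l(y_l|x). \tag{1}$$

The destination observes $Y_0$, which may be constant. Relay $l$ observes $Y_l$ and sends the destination an index $J_l=f_l(Y_l^n)$ that takes at most $2^{nC_l}$ values. The case $K=L=1$ is the primitive relay channel [20].

Fix an input law $p(u)\prod_k p(x_k|u)$ and rates $\boldsymbol R=(R_0,\dots,R_K)$, and let $N_k=\lceil 2^{nR_k}\rceil$. There are a common message $M_0$ and private messages $M=(M_1,\dots,M_K)$. They are independent, and $M_k$ is uniform on $\{1,\dots,N_k\}$.

The random codebook $\mathsf C$ is drawn as follows. For each $m_0$, draw a center $U^n(m_0)$ i.i.d. from $p(u)$. Then draw all the codewords $X_k^n(m_0,m_k)$ independently from $\prod_i p(x_{k,i}|U_i(m_0))$. We call a center together with its codewords a *cloud*. For $K=1$ this is a superposition code. For $R_0=0$ there is a single cloud and $U$ is a time-sharing variable.

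We write $R(\mathcal T)=\sum_{k\in\mathcal T}R_k$ and $C(\mathcal A)=\sum_{l\in\mathcal A}C_l$.

## 3 Problem Statement

We call $\boldsymbol R$ *achievable* if relay mappings and a decoder can be chosen, **as arbitrary functions of $\mathsf C$**, so that the probability of decoding $(M_0,M)$ incorrectly tends to zero. The probability is averaged over the messages and over $\mathsf C$. Randomized relays give no advantage under this criterion.

Relay $l$ is *strong* if

$$R(\mathcal T)<I(X_{\mathcal T};Y_l|X_{\mathcal T^c},U)\ \ \text{for all }\emptyset\ne\mathcal T\subseteq\mathcal K,\qquad R_0+R(\mathcal K)<I(X;Y_l),$$

in which case it can decode all the messages. It is *weak* if

$$\min_{k\in\mathcal K}R_k>I(X;Y_l|U). \tag{2}$$

To analyze weak relays we fix a cloud with center $u^n$ and compare two experiments. In the *code experiment*, $X^n$ is the codeword tuple of a uniform message $M$. In the *memoryless experiment*, $X^n$ is drawn from

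$$P(x^n)=\prod_{i}\prod_{k} p(x_{k,i}|u_i).$$

Both experiments use the same channel and the same relay mappings. We mark their entropies, informations and expectations by the subscripts $c$ and $p$, respectively. These quantities depend on the cloud, and an expectation $\mathbb E$ without subscript is taken over the random cloud.

**Theorem 1** *Let $\mathcal E$ be a set of weak relays and let $\emptyset\neq\mathcal T\subseteq\mathcal K$. Then*

$$\mathbb E\,\sup_{(f_l)_{l\in\mathcal E}}\Big[I_c(M_{\mathcal T};Y_0^n,J_{\mathcal E}|M_{\mathcal T^c})-I_p(X^n_{\mathcal T};Y_0^n,J_{\mathcal E}|X^n_{\mathcal T^c})\Big]\le o(n), \tag{3}$$

*and for each $l\in\mathcal E$,*

$$\mathbb E\,\sup_{f_l}\Big[H_p(J_l|X^n)-H_c(J_l|M)\Big]\le o(n). \tag{4}$$

*The suprema are over all mappings defined on $\mathcal Y_l^n$.*

*Proof:* See Appendix D. ∎

The suprema are inside the expectation, so the mappings may be tailored to the codebook. The theorem says that tailored mappings perform essentially as well on a fresh memoryless input. No assumption is made on what the weak relays and the destination could decode together.

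## 4 Short Descriptions of the Relay Mappings

In this section and in Appendices A–C we fix $u^n$, $\mathcal T$ and a nonempty set $\mathcal E$ of weak relays. We drop the superscript $n$ from sequences and from the channels $W_l$, and $x$ ranges over the support of $P$. All constants are independent of $u^n$, of the codewords and of the relay mappings.

Let $N=\min_{k\in\mathcal K}N_k$. By (2) we can choose $\rho$ with $\max_{l\in\mathcal E}I(X;Y_l|U)<\rho<\min_{k\in\mathcal K}R_k$. Set

$$\gamma=2^{n\rho},\qquad \epsilon=1/n,\qquad \kappa=n^4,\qquad \Lambda=c_0n.$$

The constant $c_0$ is chosen so that $2^\Lambda$ is at least as large as $\prod_{k\in\mathcal K}N_k$, every $1/P(x)$, and every $|\mathcal Y_l|^n$. Note that $\gamma/N$ decays exponentially.

### 4.1 A Homogeneous Form of Mutual Information

Let $\Theta=M_{\mathcal T^c}$ in the code experiment and $\Theta=X_{\mathcal T^c}$ in the memoryless experiment. For a nonnegative function $v$ of $x$, define in either experiment

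$$\phi(v)=\mathbb E\Big[v(X)\log\frac{v(X)}{\mathbb E[v(X)|\Theta]}\Big].$$

Let $G(z|x)$ be any finite nonnegative array. We call $G(z|\cdot)$ a *column* and $\sum_zG(z|x)$ a *row sum*, and we put

$$\Psi(G)=\sum_z\phi\big(G(z|\cdot)\big),\qquad \Delta(G)=\Psi_c(G)-\Psi_p(G).$$

Let $V$ be the channel from $X$ to $(Y_0,J_{\mathcal E})$. Then $\Delta(V)$ is the bracket in (3).

**Lemma 1** *In either experiment, for nonnegative functions $v,v',v_1,\dots,v_m$ and $t\ge0$:*

1. *$\phi(tv)=t\phi(v)$ and $0\le\phi(v)\le\Lambda\,\mathbb Ev$.*
2. *If $v=\sum_{b=1}^m v_b$, then $\phi(v)\le\sum_b\phi(v_b)\le\phi(v)+(\log m)\,\mathbb Ev$.*
3. *$|\phi(v)-\phi(v')|\le\Lambda\,\mathbb E|v-v'|+\mathbb Ev+\mathbb Ev'$.*

*Proof:* See Appendix A. ∎

Homogeneity is what will allow us to sample the columns of an array without changing the mean of $\Delta$.

### 4.2 Describing One Cell

Let $P_l(y)=\sum_xP(x)W_l(y|x)$, and discard the outputs with $P_l(y)=0$. Define

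$$W_l'(y|x)=W_l(y|x)\,\mathbf 1\{W_l(y|x)\le\gamma P_l(y)\},\qquad a_l(y|x)=\frac{W'_l(y|x)}{\gamma P_l(y)}\in[0,1],$$

and let $\eta_l(x)=1-\sum_yW_l'(y|x)$ be the truncated mass. A multiset $\mathsf S$ of outputs of relay $l$ determines the set of inputs

$$B_l(\mathsf S)=\Big\{x:\ \sum_{y\in\mathsf S}a_l(y|x)\ge\kappa\Big\}.$$

**Lemma 2** *For all large $n$, every set $A\subseteq\mathcal Y_l^n$ and every $t>0$, there is a multiset $\mathsf S$ of size at most $2\kappa\gamma P_l(A)/t$ such that*

$$\{x:W'_l(A|x)\ge(1+\epsilon)t\}\subseteq B_l(\mathsf S)\subseteq\{x:W'_l(A|x)>(1-\epsilon)t\}.$$

*Proof:* See Appendix B. ∎

### 4.3 Describing All the Relays

Describing every cell of a mapping in this way would be too expensive. However, a cell that is hit with probability about $t$ costs about $\gamma P_l(A)/t$ samples, and it needs to be kept only with probability about $t$. The two factors of $t$ cancel, and the sum of $P_l(A)$ over the cells is one. This leads to the following family.

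A *short description* for relay $l$ is a possibly empty list $(\mathsf S_1,\mathsf S_2,\dots)$ of nonempty multisets, of total size at most $s=\lfloor n^{12}\gamma\rfloor$, such that the array

$$\hat G_l(i|x)=\kappa^{-1}\mathbf 1\{x\in B_l(\mathsf S_i)\}$$

has all row sums at most $2$. Let $\mathcal G$ be the family of product arrays $W_0(y_0|x)\prod_{l\in\mathcal E}\hat G_l(i_l|x)$ formed from short descriptions.

A short description can be written as a word of length $s$. Each letter is either a blank, or an output sequence with one bit that marks the end of a multiset. Hence

$$\log|\mathcal G|\le Ls(\Lambda+2). \tag{5}$$

The family $\mathcal G$ depends on $u^n$ but not on the codewords.

**Lemma 3** *For every choice of codewords and of relay mappings,*

$$\Delta(V)\le\max_{G\in\mathcal G}\Delta(G)+2\Lambda\sum_{l\in\mathcal E}\big(\mathbb E_c\eta_l+\mathbb E_p\eta_l\big)+O(\log n).$$

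*Proof:* See Appendix C. ∎

**Lemma 4** *Averaged over the codewords, $\mathbb E\max_{G\in\mathcal G}\Delta(G)\le O(1)$.*

*Proof:* See Appendix D. ∎

## 5 Optimal Rates

Let $\mathcal D\subseteq\mathcal L$ and $\mathcal E=\mathcal L\setminus\mathcal D$. Consider finite auxiliary variables $Q$ and $\hat Y_l$, $l\in\mathcal E$, with joint law

$$p(u)p(q|u)\prod_{k}p(x_k|u)\prod_{l=0}^LW_l(y_l|x)\prod_{l\in\mathcal E}p(\hat y_l|y_l,u,q), \tag{6}$$

and put $r_l=I(Y_l;\hat Y_l|X,U,Q)$. The constraints of interest are

$$R(\mathcal T)\le C(\mathcal D)+\sum_{l\in\mathcal A}(C_l-r_l)+I(X_{\mathcal T};Y_0,\hat Y_{\mathcal E\setminus\mathcal A}|X_{\mathcal T^c},U,Q) \tag{7}$$

for all $\emptyset\ne\mathcal T\subseteq\mathcal K$ and all $\mathcal A\subseteq\mathcal E$, together with

$$R_0+R(\mathcal K)\le C(\mathcal L)-\sum_{l\in\mathcal E}r_l+I(X;Y_0). \tag{8}$$

Let $\mu_{\mathcal D}(\boldsymbol R)$ be the supremum, over the laws (6), of the smallest slack in (7) and (8).

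**Theorem 2**

1. *Suppose that every relay in $\mathcal E$ is weak. If $\boldsymbol R$ is achievable, then $\mu_{\mathcal D}(\boldsymbol R)\ge0$.*
2. *Suppose that every relay in $\mathcal D$ is strong, and that either $R_0=0$ or $R_0<I(U;Y_l)$ for all $l\in\mathcal E$. If $\mu_{\mathcal D}(\boldsymbol R)>0$, then $\boldsymbol R$ is achievable, and the relays in $\mathcal E$ need to know only the cloud centers.*

*Proof:* See Appendix E. ∎

The second part is a routine combination of known schemes [1, 4, 6]. The contribution is the first part.

### 5.1 Single-Layer Codes

Let $K=1$ and $R_0=0$, and define

$$F(\mathcal E)=\sup\ \min_{\mathcal A\subseteq\mathcal E}\Big\{\sum_{l\in\mathcal A}(C_l-r_l)+I(X;Y_0,\hat Y_{\mathcal E\setminus\mathcal A}|U,Q)\Big\},$$

where the supremum is over the laws (6).

**Corollary 1** *The supremum of the achievable rates is*

$$R^*=\max_{\mathcal D\subseteq\mathcal L}\ \min\Big\{\min_{l\in\mathcal D}I(X;Y_l|U),\ \ C(\mathcal D)+F(\mathcal L\setminus\mathcal D)\Big\},$$

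*where a minimum over the empty set is $+\infty$.*

*Proof:* Suppose that $R_1$ is achievable, and take $\mathcal D=\{l:R_1\le I(X;Y_l|U)\}$. All other relays are weak, so part 1 of Theorem 2 gives $R_1\le R^*$.

Conversely, let $R_1<R^*$ and let $\mathcal D$ attain the maximum. The relays in $\mathcal D$ are strong, and (7) holds strictly for some law (6). Since $I(X;Y_0|U,Q)\le I(X;Y_0)$, the case $\mathcal A=\mathcal E$ of (7) implies that (8) holds strictly. Part 2 of Theorem 2 applies. ∎

**Remark 1** The proof shows that it suffices to sort the relays by $I(X;Y_l|U)$ and to try the $L+1$ sets that consist of the strongest ones.

For one relay and constant $U$, the variable $Q$ can be absorbed into $\hat Y_1$. Then $R^*$ is the larger of

$$\min\{I(X;Y_1),\ I(X;Y_0)+C_1\} \tag{9}$$

and

$$\sup_{p(\hat y_1|y_1)}\min\{I(X;Y_0,\hat Y_1),\ I(X;Y_0)+C_1-I(Y_1;\hat Y_1|X)\}. \tag{10}$$

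These are the decode-and-forward and compress-and-forward rates. This answers the question of [2] for the channels (1).

### 5.2 Two-Layer Codes

**Corollary 2** *Let $K=1$ and $R_0<\min_lI(U;Y_l)$, and suppose that $R_1\ne I(X;Y_l|U)$ for all $l$. Put $\mathcal D=\{l:R_1<I(X;Y_l|U)\}$. Then $\boldsymbol R$ is achievable if $\mu_{\mathcal D}(\boldsymbol R)>0$, and it is not achievable if $\mu_{\mathcal D}(\boldsymbol R)<0$.*

*Proof:* Since $I(X;Y_l)=I(U;Y_l)+I(X;Y_l|U)$, the relays in $\mathcal D$ are strong. The others are weak, so both parts of Theorem 2 apply. ∎

Thus, once a relay has decoded the first layer, the combined strategy of [1] cannot be improved by exploiting the codewords of an undecodable second layer.

### 5.3 Several Transmitters

**Corollary 3** *Let $R_0=0$ and $\min_{k\in\mathcal K}R_k>\max_lI(X;Y_l|U)$. If $\mu_\emptyset(\boldsymbol R)>0$, then $\boldsymbol R$ is achievable by relays that know only the time-sharing sequence. If $\mu_\emptyset(\boldsymbol R)<0$, it is not achievable even by relays that know all the codebooks.*

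*Proof:* Take $\mathcal D=\emptyset$ in Theorem 2. ∎

For constant $Y_0$, the constraints (7) with $\mathcal D=\emptyset$ are those of the oblivious region in [6, Theorem 1], with $(U,Q)$ as the time-sharing variable. The hypothesis describes a network of many noisy relays that support the transmission only collectively.

## 6 A Binary Example

Let $K=L=1$ and let $X$ be a uniform bit. The relay observes $X$ through a binary symmetric channel with crossover probability $\alpha<1/2$. The destination observes $X$ through an erasure channel with erasure probability $e$. Then

$$I(X;Y_0,\hat Y_1)=1-eH(X|\hat Y_1),\qquad I(Y_1;\hat Y_1|X)=H(X|\hat Y_1)-H(Y_1|\hat Y_1).$$

Let $h$ be the binary entropy function and let $\alpha*q=\alpha(1-q)+q(1-\alpha)$. If $H(Y_1|\hat Y_1)=h(q)$ with $q\le 1/2$, then $H(X|\hat Y_1)\ge h(\alpha*q)$ by Mrs. Gerber's lemma [19], with equality for a binary symmetric test channel. Hence (10) equals

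$$\max_{0\le q\le1/2}\min\{1-e\,h(\alpha*q),\ \ 1-e+C_1-h(\alpha*q)+h(q)\}.$$

For $\alpha=0.11$, $e=1/2$ and $C_1=1/4$, the rate (9) is about $0.50$ bits. The rate (10) is about $0.60$ bits, attained near $q=0.165$, while the cut-set bound is $0.75$ bits. By Corollary 1, no relay mapping closes any part of the remaining gap for an i.i.d. uniform codebook.

## 7 Conclusions

We have shown that a relay that is too weak to decode a random code gains nothing from knowing it. This determines the optimal rate of an i.i.d. codebook for any number of relays. It also determines the optimal rates of superposition codes with a decodable first layer, and those of several transmitters served by weak relays.

The results concern the random ensemble and do not determine the Shannon capacity, for which structured codes may do better. The proof uses finite alphabets, noiseless relay links and the conditional independence (1). With several transmitters or undecodable cloud centers, some relays may be neither weak nor strong, and our bounds then need not meet. These cases remain open.

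## A Proof of Lemma 1

Write $\bar v=\mathbb E[v|\Theta]$. Homogeneity is immediate, and nonnegativity follows from Jensen's inequality. Every outcome of either experiment, meaning a message tuple or an input, has probability at least $2^{-\Lambda}$. Hence $\bar v\ge2^{-\Lambda}v$, which gives the upper bound in part 1.

The first inequality of part 2 is the log-sum inequality. For the second,

$$\sum_b\phi(v_b)-\phi(v)=\mathbb E\sum_bv_b\log\frac{v_b}{v}+\mathbb E\sum_b\bar v_b\log\frac{\bar v}{\bar v_b}\le0+(\log m)\,\mathbb E\bar v .$$

For part 3, let $w=\min(v,v')$. Parts 1 and 2 give $\phi(v)\le\phi(w)+\Lambda\mathbb E(v-w)$ and $\phi(v')\ge\phi(w)-\mathbb Ev'$. Subtract these, and then exchange the roles of $v$ and $v'$.

## B Proof of Lemma 2

Let $Z$ be a compound Poisson variable with jumps in $[0,1]$ and mean $\lambda$. For $\xi>0$, the Chernoff bounds are

$$\Pr(Z\le\lambda-\xi)\le e^{-\xi^2/(2\lambda)},\qquad\Pr(Z\ge\lambda+\xi)\le e^{-\xi^2/(2\lambda+2\xi/3)}. \tag{11}$$

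Form $\mathsf S$ by including each $y\in A$ an independent Poisson number of times, with mean $\kappa\gamma P_l(y)/t$. For each $x$, the sum $Z=\sum_{y\in\mathsf S}a_l(y|x)$ is compound Poisson with mean $\lambda=\kappa W'_l(A|x)/t$.

If $\lambda\ge(1+\epsilon)\kappa$, then (11) gives $\Pr(Z<\kappa)\le e^{-\epsilon^2\kappa/4}=e^{-n^2/4}$. If $\lambda\le(1-\epsilon)\kappa$, it gives the same bound on $\Pr(Z\ge\kappa)$. There are at most $2^\Lambda$ inputs, so both inclusions hold except with probability $2^\Lambda e^{-n^2/4}$. By Markov's inequality the size bound fails with probability at most $1/2$. For large $n$, some realization therefore satisfies both requirements.

## C Proof of Lemma 3

Let $A_{l,j}=f_l^{-1}(j)$ be the nonempty cells of relay $l$. There are at most $2^\Lambda$ of them. With $V_l(j|x)=W_l(A_{l,j}|x)$, assumption (1) gives

$$V(y_0,j_{\mathcal E}|x)=W_0(y_0|x)\prod_{l\in\mathcal E}V_l(j_l|x).$$

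**Step 1: Slicing the columns.** Let $t_b=(1+\epsilon)^{-b}$, and let $m=O(n^2)$ be the least integer with $t_m\le\epsilon2^{-\Lambda}$. For $1\le b\le m$ put $d_b=t_{b-1}-t_b=\epsilon t_b$. Apply Lemma 2 to $A_{l,j}$ and $t_b$ to obtain $\mathsf S_{l,j,b}$, and define

$$G_l(j,b|x)=d_b\,\mathbf 1\{x\in B_l(\mathsf S_{l,j,b})\},\qquad G_l^\flat(j|x)=\sum_{b=1}^mG_l(j,b|x).$$

Write $v=W'_l(A_{l,j}|x)\le1$. Every $b$ that contributes to $G_l^\flat(j|x)$ has $t_b<v/(1-\epsilon)$, and every $b$ with $t_b\le v/(1+\epsilon)$ contributes. The weights $d_b$ telescope, so

$$(1-\epsilon)v-t_m\le G_l^\flat(j|x)\le\frac{1+\epsilon}{1-\epsilon}\,v\le(1+3\epsilon)v .$$

Hence the row sums of $G_l$ are at most $1+3\epsilon$, and

$$\sum_j|G_l^\flat(j|x)-V_l(j|x)|\le\eta_l(x)+4\epsilon .$$

Let $G=W_0\prod_lG_l$ and $G^\flat=W_0\prod_lG^\flat_l$, and take $n$ so large that $(1+3\epsilon)^L\le 3/2$. Replacing the factors one at a time gives

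$$\sum_z|G^\flat(z|x)-V(z|x)|\le2\sum_{l\in\mathcal E}(\eta_l(x)+4\epsilon).$$

We now compare $V$ with $G^\flat$ by part 3 of Lemma 1. We compare $G^\flat$ with $G$ by part 2, since each column of $G^\flat$ is a sum of at most $m^L$ columns of $G$. Doing so in both experiments, and using $\Lambda\epsilon=O(1)$, we obtain

$$\Delta(V)\le\Delta(G)+2\Lambda\sum_{l\in\mathcal E}(\mathbb E_c\eta_l+\mathbb E_p\eta_l)+O(\log n). \tag{12}$$

**Step 2: Sampling the columns.** Let $\nu_{l,j,b}$ be independent Poisson variables with means $\kappa d_b$. We write $\mathbb E_\nu$ for expectation over them. Let $\hat G_l$ consist of $\nu_{l,j,b}$ copies of the column $\kappa^{-1}\mathbf 1\{x\in B_l(\mathsf S_{l,j,b})\}$ for each $(j,b)$. Columns with an empty multiset are zero and are omitted. Put $\hat G=W_0\prod_l\hat G_l$.

By homogeneity, in either experiment,

$$\Psi(\hat G)=\sum_{y_0,\,(j_l,b_l)_{l\in\mathcal E}}\Big(\prod_l\frac{\nu_{l,j_l,b_l}}{\kappa}\Big)\,\phi\Big(W_0(y_0|\cdot)\prod_l\mathbf 1_{B_l(\mathsf S_{l,j_l,b_l})}\Big).$$

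The factors in the first product are independent with means $d_{b_l}$. Therefore

$$\mathbb E_\nu\Delta(\hat G)=\Delta(G). \tag{13}$$

The expected total size of the multisets listed for relay $l$ is at most

$$\sum_{j,b}\kappa\epsilon t_b\cdot\frac{2\kappa\gamma P_l(A_{l,j})}{t_b}\le2\kappa^2\gamma\epsilon m=O(n^9\gamma),$$

so this size exceeds $s$ with probability $O(n^{-3})$. Each row sum of $\hat G_l$ is $\kappa^{-1}$ times a Poisson variable with mean at most $3\kappa/2$. By (11), it exceeds $2$ with probability at most $e^{-\kappa/16}$, and there are at most $2^\Lambda$ rows. Hence the event $\mathcal B$ that some list is not a short description has probability $O(n^{-3})$.

On $\mathcal B$ we use $\Delta(\hat G)\le\Psi_c(\hat G)\le\Lambda Z$, where $Z$ is the $\mathbb E_c$-average of the row sums of $\hat G$. Each row sum of each $\hat G_l$ has second moment at most $3$, and the relays are sampled independently, so $\mathbb E_\nu Z^2\le3^L$. By the Cauchy–Schwarz inequality,

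$$\mathbb E_\nu[\Delta(\hat G)\mathbf 1_{\mathcal B}]\le\Lambda\sqrt{3^L\Pr(\mathcal B)}=o(1).$$

The family $\mathcal G$ contains the empty array, so the maximum of $\Delta$ over $\mathcal G$ is nonnegative. Thus (13) gives $\Delta(G)\le\max_{G'\in\mathcal G}\Delta(G')+o(1)$. Together with (12), this proves the lemma.

## D Proofs of Lemma 4 and Theorem 1

We use Hoeffding's representation of multi-sample averages [17]. Let $g$ be a fixed function of $x$ with values in an interval of length $\ell$. The average $\mathbb E_cg$ over all codeword tuples equals the average, over all injections $\sigma_k:\{1,\dots,N\}\to\{1,\dots,N_k\}$, of

$$\frac1N\sum_{i=1}^Ng\big(X_1(\sigma_1(i)),\dots,X_K(\sigma_K(i))\big).$$

For fixed injections the $N$ arguments are i.i.d. with law $P$. Jensen's inequality and Hoeffding's lemma then give, conditionally on the center and for all real $\theta$,

$$\mathbb E\,e^{\theta(\mathbb E_cg-\mathbb E_pg)}\le e^{\theta^2\ell^2/(8N)},\qquad\mathbb E(\mathbb E_cg-\mathbb E_pg)^2\le\frac{\mathbb E_pg^2}{N}. \tag{14}$$

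**Proof of Lemma 4.** Fix $G\in\mathcal G$. Its row sums are at most $2^L$. Define

$$\bar G(z|x_{\mathcal T^c})=\mathbb E_p[G(z|X)|X_{\mathcal T^c}=x_{\mathcal T^c}],\qquad\psi_G(x)=\sum_zG(z|x)\log\frac{G(z|x)}{\bar G(z|x_{\mathcal T^c})}.$$

Then $\mathbb E_p\psi_G=\Psi_p(G)$. Since $G\le2^\Lambda\bar G$, we have $\psi_G\le2^L\Lambda$. The inequality $a\log(a/b)\ge(a-b)\log e$ gives $\psi_G\ge-2^{L+1}$.

Let $\tilde G=\mathbb E_c[G(z|X)|M_{\mathcal T^c}]$. In the code experiment $\bar G$ is a function of $M_{\mathcal T^c}$, so the same inequality gives

$$\Psi_c(G)=\mathbb E_c\psi_G+\sum_z\mathbb E_c\Big[\tilde G\log\frac{\bar G}{\tilde G}\Big]\le\mathbb E_c\psi_G+2^{L+1}.$$

Thus $\Delta(G)\le\mathbb E_c\psi_G-\mathbb E_p\psi_G+2^{L+1}$, and $\psi_G$ does not depend on the codewords. The first bound in (14), with $\ell=2^L(\Lambda+2)$, and the usual bound on the maximum of sub-Gaussian variables yield

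$$\mathbb E\max_{G\in\mathcal G}\Delta(G)\le2^{L+1}+\ell\sqrt{\frac{\ln|\mathcal G|}{2N}}.$$

By (5), the last term is at most a polynomial in $n$ times $\sqrt{\gamma/N}$, which tends to zero. ∎

**Proof of Theorem 1.** If $\mathcal E=\emptyset$, then (3) follows because conditioning on the codewords reduces the entropy of $Y_0^n$. Assume now that $\mathcal E\ne\emptyset$.

Averaged over the cloud, $(U^n,X^n,Y_l^n)$ is i.i.d. in both experiments. Therefore $\mathbb E[\mathbb E_c\eta_l]$ and $\mathbb E[\mathbb E_p\eta_l]$ both equal

$$\Pr\Big(\sum_{i=1}^n\log\frac{W_l(Y_{l,i}|X_i)}{p(Y_{l,i}|U_i)}>n\rho\Big).$$

This tends to zero because $\rho>I(X;Y_l|U)$. The right side of Lemma 3 does not involve the relay mappings, so Lemmas 3 and 4 give (3).

For (4), write

$$H_p(J_l|X^n)-H_c(J_l|M)=\big[H_p(J_l)-H_c(J_l)\big]+\big[I_c(M;J_l)-I_p(X^n;J_l)\big].$$

The second bracket is bounded by (3), applied with $\mathcal E=\{l\}$, $\mathcal T=\mathcal K$ and a constant $Y_0$.

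Let $\delta$ be the $\ell_1$ distance between the laws of $Y_l^n$ in the two experiments. A maximal coupling and Fano's inequality bound the first bracket by $\Lambda\delta+1$ for every $f_l$. With $g_y=\gamma\,a_l(y|\cdot)$ we have

$$\delta\le\mathbb E_c\eta_l+\mathbb E_p\eta_l+\sum_yP_l(y)\,|\mathbb E_cg_y-\mathbb E_pg_y|.$$

Since $g_y\le\gamma$ and $\mathbb E_pg_y\le1$, the second bound in (14) shows that the last sum has expectation at most $\sqrt{\gamma/N}$. Hence $\mathbb E\delta\to0$, which proves (4). ∎

## E Proof of Theorem 2

**Part 1.** Let $\Gamma=(\mathsf C,M_0)$. Given $\Gamma$, draw a fresh input $\tilde X^n$ from $\prod_i\prod_kp(x_{k,i}|U_i(M_0))$. Pass it through the channel to obtain $\tilde Y_0^n,\dots,\tilde Y_L^n$, and let $\tilde J_l=f_l(\tilde Y_l^n)$, where $f_l$ is the mapping chosen for $\mathsf C$.

Theorem 1 is uniform over the mappings. We may therefore apply it to each cloud, even though the mappings depend on all the clouds. Averaging over $\Gamma$ gives

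$$I(M_{\mathcal T};Y_0^n,J_{\mathcal E}|M_{\mathcal T^c},\Gamma)\le I(\tilde X^n_{\mathcal T};\tilde Y_0^n,\tilde J_{\mathcal E}|\tilde X^n_{\mathcal T^c},\Gamma)+o(n), \tag{15}$$

$$H(J_l|M,\Gamma)\ge H(\tilde J_l|\tilde X^n,\Gamma)-o(n),\qquad l\in\mathcal E. \tag{16}$$

The input is now memoryless given $\Gamma$, and we single-letterize as in [6, 7]. Let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Set

$$U=U_\tau(M_0),\quad X=\tilde X_\tau,\quad Y_l=\tilde Y_{l,\tau},\quad Q=\big(\Gamma,\tau,(\tilde X_i)_{i\ne\tau}\big),\quad\hat Y_l=(\tilde J_l,\tilde Y_l^{\tau-1}).$$

The variable $U$ is a function of $Q$ and has law $p(u)$. Given $Q$, the input $X$ has law $\prod_kp(x_k|U)$. Also given $Q$, the sequences $(\tilde Y_{l,i})_{i\ne\tau}$ are independent across $l$ and independent of the symbols at time $\tau$. Hence the joint law has the form (6).

The symbols of $\tilde Y_l^n$ are independent given $(\tilde X^n,\Gamma)$, so

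$$H(\tilde J_l|\tilde X^n,\Gamma)=\sum_iI(\tilde Y_{l,i};\tilde J_l,\tilde Y_l^{i-1}|\tilde X^n,\Gamma)=nr_l. \tag{17}$$

Let $\mathcal A\subseteq\mathcal E$ and $\mathcal F=\mathcal E\setminus\mathcal A$. The chain rule and the independence of the input symbols given $\Gamma$ yield

$$\begin{aligned}I(\tilde X^n_{\mathcal T};\tilde Y_0^n,\tilde J_{\mathcal F}|\tilde X^n_{\mathcal T^c},\Gamma)&\le\sum_iI\big(\tilde X_{\mathcal T,i};\tilde Y_0^n,\tilde J_{\mathcal F},\tilde Y_{\mathcal F}^{i-1}\,\big|\,\tilde X_{\mathcal T^c,i},(\tilde X_{i'})_{i'\ne i},\Gamma\big)\\&=nI(X_{\mathcal T};Y_0,\hat Y_{\mathcal F}|X_{\mathcal T^c},U,Q).\end{aligned} \tag{18}$$

The last step drops the symbols $\tilde Y_{0,i'}$, $i'\neq i$, which are conditionally independent of the other variables. By (1) and (17), the remaining indices contribute

$$I(\tilde X^n_{\mathcal T};\tilde J_{\mathcal A}|\tilde Y_0^n,\tilde J_{\mathcal F},\tilde X^n_{\mathcal T^c},\Gamma)\le\sum_{l\in\mathcal A}\big[H(\tilde J_l)-H(\tilde J_l|\tilde X^n,\Gamma)\big]\le n\sum_{l\in\mathcal A}(C_l-r_l). \tag{19}$$

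By Fano's inequality,

$$nR(\mathcal T)\le nC(\mathcal D)+I(M_{\mathcal T};Y_0^n,J_{\mathcal E}|M_{\mathcal T^c},\Gamma)+o(n).$$

Combining this with (15), (18) and (19) gives (7) up to $o(1)$. Fano's inequality and (1) also give

$$n\big(R_0+R(\mathcal K)\big)\le I(M_0,M;Y_0^n|\mathsf C)+\sum_{l\in\mathcal L}\big[nC_l-H(J_l|M,\Gamma)\big]+o(n).$$

The first term is at most $nI(X;Y_0)$, because the transmitted sequence is i.i.d. when averaged over $\mathsf C$. Applying (16) and (17) to the relays in $\mathcal E$ gives (8) up to $o(1)$. The same auxiliary variables serve for all the constraints, so $\mu_{\mathcal D}(\boldsymbol R)\ge0$.

**Part 2.** We use the standard typicality lemmas of [18]. Fix a law (6) for which (7) and (8) are strict, and a small $\delta>0$.

For each $m_0$, draw $Q^n(m_0)$ from $\prod_ip(q_i|U_i(m_0))$. For each $l\in\mathcal E$, draw $\lceil2^{n\hat R_l}\rceil$ independent words $\hat Y_l^n(m_0,t)$ from $\prod_ip(\hat y_{l,i}|U_i(m_0),Q_i(m_0))$, where $\hat R_l=I(Y_l;\hat Y_l|U,Q)+\delta$. Give each relay an independent uniformly random hash function with $\lfloor2^{nC_l}\rfloor$ values.

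A relay in $\mathcal D$ decodes $(M_0,M)$ and sends its hash. A relay in $\mathcal E$ decodes $M_0$, finds an index $t_l$ for which $(U^n,Q^n,Y_l^n,\hat Y_l^n)$ is typical, and sends the hash of $(M_0,t_l)$. By the packing lemma the relays decode correctly with probability tending to one, so we may analyze the scheme with the true messages supplied to them.

The destination seeks the unique $(m_0,m)$ for which some indices $(t_l')_{l\in\mathcal E}$ match all the hashes and make $(U^n,Q^n,X^n,Y_0^n,\hat Y^n_{\mathcal E})$ typical. By the covering lemma and the Markov lemma, the true tuple passes this test with probability tending to one.

Consider a candidate with the correct $m_0$, with wrong messages exactly in $\mathcal T\neq\emptyset$, and with wrong indices exactly in $\mathcal A$. It matches the hashes with probability $O(2^{-n[C(\mathcal D)+C(\mathcal A)]})$. Given $(U^n,Q^n)$, its words for $\mathcal T$ and $\mathcal A$ are independent of one another and of the other sequences in the test. It is therefore typical with probability at most $2^{-n(\beta-\delta)}$, for a small enough typicality parameter, where

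$$\beta=I(X_{\mathcal T};Y_0,\hat Y_{\mathcal E\setminus\mathcal A}|X_{\mathcal T^c},U,Q)+\sum_{l\in\mathcal A}I(X;\hat Y_l|U,Q).$$

There are $O(2^{n[R(\mathcal T)+\sum_{l\in\mathcal A}\hat R_l]})$ such candidates, and $\hat R_l-I(X;\hat Y_l|U,Q)=r_l+\delta$. By (7), the union bound tends to zero for small $\delta$.

A candidate with a wrong $m_0$ matches the hashes with probability $O(2^{-nC(\mathcal L)})$. All of its words are independent of $Y_0^n$, so its typicality exponent is $I(X;Y_0)+\sum_{l\in\mathcal E}I(X;\hat Y_l|U,Q)$. There are $O(2^{n[R_0+R(\mathcal K)+\sum_{l\in\mathcal E}\hat R_l]})$ such candidates, and (8) makes this union bound tend to zero as well.

Finally, we fix the auxiliary words and the hash functions at a good realization for each choice of the cloud centers. The mappings of the relays in $\mathcal E$ then depend on the centers only. ∎
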